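\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Cci}{C_{c}^{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Elliptic estimates and the UMD property]{Elliptic estimates in Banach spaces with and without the UMD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

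\begin{abstract}
We determine which estimates $\|Bu\|_p\leq C\|Au\|_p$ between homogeneous differential operators, with $A$ elliptic or of constant rank, characterize the UMD property of the space in which $u$ takes its values. First we prove that UMD is necessary unless the symbol of $B$ is a Lipschitz function of the symbol of $A$. Then we construct one superreflexive space without the UMD property in which all the remaining estimates hold. For functions on $\R^3$ with values in this space, the Hessian is controlled in $L^p$ by its trace-free part, but not by its trace.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let
\begin{align*}
A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad B=\sum_{|\alpha|=k}B_\alpha\partial^\alpha
\end{align*}
be differential operators of order $k\geq1$ on $\R^d$, where $A_\alpha\in\R^{m\times l}$ and $B_\alpha\in\R^{m'\times l}$. For $1<p<\infty$ we study the estimate
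\begin{align}\label{estimate}
\|Bu\|_{L^p(\R^d,X^{m'})}\leq C\|Au\|_{L^p(\R^d,X^m)}\qquad(u\in\Cci(\R^d,X^l)).
\end{align}
The \emph{symbol} of $A$ is $A(\xi):=\sum A_\alpha\xi^\alpha$, and $A$ is \emph{elliptic} if $A(\xi)$ is injective for $\xi\neq0$. We call the pair $(A,B)$ \emph{admissible} if the rank of $A(\xi)$ is constant on $\R^d\setminus\{0\}$ and $\ker A(\xi)\subset\ker B(\xi)$ for all $\xi$. The inclusion is needed for \eqref{estimate} even if $X=\R$, and both conditions hold if $A$ is elliptic. The pair is \emph{linear} if $B=\Lambda A$ for a constant matrix $\Lambda$. It is \emph{Lipschitz} if there is a constant $L$ with
\begin{align}\label{lipschitz}
|B(\xi)v-B(\eta)w|\leq L|A(\xi)v-A(\eta)w|\qquad(\xi,\eta\in\R^d,\ v,w\in\R^l).
\end{align}

For admissible pairs, \eqref{estimate} holds in every UMD space by the vector-valued Mikhlin theorem \cite[Chapter 5]{HNVW}. There is a long list of converse results. Burkholder \cite{Burkholder} and Bourgain \cite{Bourgain} characterized UMD by the boundedness of the Hilbert transform; the sharp relation between the constants was found in \cite{LN}. Geiss, Montgomery-Smith and Saksman \cite{GMS} showed that every smooth, real, even and non-constant multiplier which is homogeneous of degree zero characterizes UMD. From this, Arendt, Bernhard and Kreuter \cite{ABK} deduced that $W^{2,p}$ regularity for the Laplacian, on $\R^d$ or on a bounded $C^{1,1}$ domain, is equivalent to UMD. Necessary conditions for parabolic problems are given in \cite{LNVW}.

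These results suggest that every non-trivial estimate of the form \eqref{estimate} requires UMD. But if $A$ is overdetermined, \eqref{estimate} bounds a multiplier only on a proper subspace of $L^p$, and \cite{GMS} does not apply. The closest result for this case is due to Castro and Hyt\"onen \cite{CH}. They proved that an estimate of one partial derivative by several others implies UMD if the multi-indices satisfy a parity condition. We show that the suggested principle is false, and we find its exact range of validity.

\begin{theorem}\label{main}
There is a separable superreflexive Banach space $\XX$ without the UMD property such that the following holds for every admissible pair $(A,B)$ and every $1<p<\infty$.
\begin{compactenum}[(a)]
\item If the pair is not Lipschitz, then \eqref{estimate} holds in $X$ if and only if $X$ has the UMD property.
\item If the pair is Lipschitz, then \eqref{estimate} holds in $\XX$.
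\item If the pair is linear, then \eqref{estimate} holds in every Banach space. Otherwise it holds only in superreflexive spaces.
\end{compactenum}
In all cases the validity of \eqref{estimate} in a given space is independent of $p$.
\end{theorem}

The main point is (b). As far as we know, no space without UMD was previously known to satisfy \eqref{estimate} for any pair which is not linear. Here is the simplest instance.

\begin{corollary}\label{hessian}
Let $d\geq3$ and $1<p<\infty$. There is a constant $C$ such that
\begin{align*}
\|\nabla^2u\|_p\leq C\big\|\nabla^2u-\tfrac1d(\Delta u)I\big\|_p\qquad(u\in\Cci(\R^d,\XX)),
\end{align*}
but there is no constant $C$ such that $\|\nabla^2u\|_p\leq C\|\Delta u\|_p$ for all these $u$.
\end{corollary}

Parts (a) and (c) are proved in Section \ref{waves} by Bourgain's transference method, and the independence of $p$ in Section \ref{exponent}. Part (b) occupies Sections \ref{tree} and \ref{space}. There we consider functions whose values are vector measures on a tree. We show that on most levels such a function has a slowly varying direction, apart from a piece on which singular integrals are harmless. Condition \eqref{lipschitz} then allows us to replace the singular integral by a pointwise multiplication. This approximation is only qualitative, but the norm of $\XX$ is designed so that no rate is needed. Section \ref{domains} contains examples and the case of variable coefficients. We do not obtain an intrinsic description of all spaces satisfying \eqref{estimate} for a pair which is Lipschitz but not linear.

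Throughout, $X^q$ carries the $\ell^2$ norm, so that $\|a\otimes x\|=|a|\|x\|$ for $a\in\R^q$ and $x\in X$. Matrices acting on vectors carry the operator norm. For an admissible pair we put
\begin{align*}
M(\xi):=B(\xi)A(\xi)^+,\qquad Q(\xi):=I-A(\xi)A(\xi)^+,
\end{align*}
where $A(\xi)^+$ is the Moore--Penrose inverse. Since the rank is constant, $M$ and $Q$ are smooth on $\R^d\setminus\{0\}$. They are real, even and homogeneous of degree zero, and $|Q|\leq1$. The corresponding Fourier multipliers satisfy
\begin{align}\label{MQ}
Bu=M(D)Au,\qquad Q(D)Au=0.
\end{align}

\section{Plane Waves -- The Non-Lipschitz Case}\label{waves}

This section contains the necessary conditions in Theorem \ref{main}. They do not require admissibility. A \emph{Paley--Walsh difference sequence} has the form $d_n=r_ne_n(r_1,\ldots,r_{n-1})$, where the $r_n$ are independent random signs and the $e_n$ are $X$-valued functions. The space $X$ has the \emph{UMD property} if and only if $\|\sum\pm d_n\|_p\leq\beta\|\sum d_n\|_p$ for some constant $\beta$, all finite sequences of this form and all choices of signs. This does not depend on $p\in(1,\infty)$; see \cite[Section 4.2]{HNVW}.

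The first lemma is a form of the transference in \cite{Bourgain,GMS,CH}. It is also familiar from the theory of laminates \cite{BSV}.

\begin{lemma}\label{transference}
Suppose that \eqref{estimate} holds in $X$ with constant $C$. Let $(d_n)_{n=1}^N$ be a Paley--Walsh difference sequence in $X$ and let $\xi_n\in\R^d$, $v_n\in\R^l$. Then
\begin{align*}
\Big\|\sum_nB(\xi_n)v_n\otimes d_n\Big\|_p\leq C\Big\|\sum_nA(\xi_n)v_n\otimes d_n\Big\|_p.
\end{align*}
\end{lemma}

\begin{proof}
If $u$ is smooth and periodic, apply \eqref{estimate} to $\chi(\cdot/r)u$, where $0\neq\chi\in\Cci(\R^d)$, divide by $r^{d/p}$ and let $r\to\infty$. This gives \eqref{estimate} on the torus with the same constant.

By continuity and homogeneity we may assume that $\xi_n\in\Z^d$. Take $r_n=\sgn\cos\theta_n$. Then $d_n$ depends only on $\theta_1,\ldots,\theta_n$ and has mean zero in $\theta_n$. Passing to Fej\'er means, it suffices to treat trigonometric polynomials $d_n$ with these two properties. Choose trigonometric polynomials $w_n(\theta_1,\ldots,\theta_n)$ with $\partial_{\theta_n}^kw_n=d_n$, and for $K\in\N$ let
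\begin{align*}
u_\theta(x):=\sum_nK^{-nk}v_n\otimes w_n(\theta_1+K\xi_1\cdot x,\ldots,\theta_n+K^n\xi_n\cdot x).
\end{align*}
Uniformly in $x$ and $\theta$ we have
\begin{align*}
Au_\theta(x)=\sum_nA(\xi_n)v_n\otimes d_n\big((\theta_j+K^j\xi_j\cdot x)_j\big)+O(K^{-1}),
\end{align*}
and likewise for $B$. Integrate the $p$-th power of the periodic estimate over $\theta$ and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
UMD is sufficient by \eqref{MQ} and Mikhlin's theorem. Conversely, let \eqref{estimate} hold with constant $C$. Since \eqref{lipschitz} fails for $L=C$, there are $\xi,\eta,v,w$ such that $a:=A(\xi)v$, $a':=A(\eta)w$, $b:=B(\xi)v$ and $b':=B(\eta)w$ satisfy $|b-b'|>C|a-a'|$. Let $f=\sum d_n$ and $g=\sum\epsilon_nd_n$ with $\epsilon_n=\pm1$. In Lemma \ref{transference} take $(\xi_n,v_n)=(\xi,v)$ if $\epsilon_n=1$, and $(\xi_n,v_n)=(\eta,w)$ otherwise. We obtain
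\begin{align*}
\|(b+b')\otimes f+(b-b')\otimes g\|_p\leq C\|(a+a')\otimes f+(a-a')\otimes g\|_p.
\end{align*}
Therefore $(|b-b'|-C|a-a'|)\|g\|_p\leq(|b+b'|+C|a+a'|)\|f\|_p$, and $X$ has the UMD property.
\end{proof}

For part (c) we need Ornstein's theorem \cite{Ornstein} in its version for systems.

\begin{theorem}[{Kirchheim--Kristensen \cite{KK}}]\label{ornstein}
If $\|Bu\|_1\leq C\|Au\|_1$ for all $u\in\Cci(\R^d,\R^l)$, then the pair $(A,B)$ is linear.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (c)]
The first assertion is obvious. Suppose that the pair is not linear and that \eqref{estimate} holds in $X$.

We claim that $X$ has type $r$ for some $r>1$. Otherwise $L^1(\R^d)$ is finitely representable in $X$, by the Maurey--Pisier theorem. Since finite sums of tensors are dense in the vector-valued Sobolev spaces, \eqref{estimate} then holds in $L^1(\R^d)$. Apply it to $x\mapsto\chi(x/t)u(x+\cdot)$, where $u\in\Cci(\R^d,\R^l)$ and $0\neq\chi\in\Cci(\R^d)$, and let $t\to\infty$. The resulting $L^1$ estimate contradicts Theorem \ref{ornstein}.

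Since $A(\xi)v\mapsto B(\xi)v$ does not extend to a linear map, there are finitely many $(\eta_i,w_i)$ with $\sum A(\eta_i)w_i=0$ and $\sum B(\eta_i)w_i\neq0$. Choose the $(\xi_n,v_n)$ in Lemma \ref{transference} independently and uniformly among them. Use Jensen's inequality on the left, and symmetrization and the contraction principle on the right. This gives Garling's one-sided inequality \cite{Garling}
\begin{align*}
\Big\|\sum d_n\Big\|_p\leq C'\Big\|\sum r_n'd_n\Big\|_p,
\end{align*}
where $(r_n')$ is an independent sequence of random signs. Hence $\|\sum_{n\leq N}d_n\|_p\leq C''N^{1/r}$ whenever $\|d_n\|_\infty\leq1$.

If $X$ were not superreflexive, $X'$ would have the finite tree property \cite[Chapter 11]{Pisier}. That is, for some $\eps>0$ and all $N$ there would be a Paley--Walsh martingale of length $N$ in the unit ball of $X'$ whose differences have norm larger than $\eps$ everywhere. Pairing it with norming differences $d_n$ gives $\|\sum_{n\leq N}d_n\|_p\geq\eps N$, a contradiction.
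\end{proof}

\section{Independence of the Exponent}\label{exponent}

Next we reduce \eqref{estimate} to a much weaker inequality. The usual Calder\'on--Zygmund decomposition of $Au$ leaves the range of $A$. We therefore truncate $u$ itself, in the manner of the Lipschitz truncation of \cite{AF}.

\begin{proposition}\label{extrapolation}
Let $(A,B)$ be admissible. Suppose that
\begin{align}\label{weak}
|\{\|Bu\|>C_0\}|\leq C_0
\end{align}
for all $u\in\Cci(\R^d,X^l)$ with $\|Au\|_1\leq1$ and $\|Au\|_\infty\leq1$. Then \eqref{estimate} holds for every $1<p<\infty$, with a constant depending only on $A$, $B$, $p$ and $C_0$.
\end{proposition}

Since \eqref{estimate} for one exponent implies \eqref{weak}, this proves the last assertion of Theorem \ref{main}.

\begin{proof}
Let $u\in\Cci(\R^d,X^l)$ and $f:=Au$, and let $\MM f$ be the Hardy--Littlewood maximal function of $\|f\|$. Fix a real even $\vartheta\in\Cci(\R^d)$ which equals $1$ near $0$. Let $P_t:=\vartheta(tD)$, and let $w_t$ be the image of $f$ under the multiplier $i^{-k}(1-\vartheta(t\xi))A(\xi)^+$. These are convolutions with real integrable kernels, so they make sense in every Banach space. The function $w_t$ is smooth, and testing with functionals shows that
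\begin{align*}
Aw_t=f-P_tf,\qquad Bw_t=Bu-P_tBu.
\end{align*}
For $|\alpha|<k$ the multiplier $\xi^\alpha(1-\vartheta(\xi))A(\xi)^+$ is a smooth symbol of order at most $-1$. Its kernel is thus bounded by $C|x|^{1/2-d}(1+|x|)^{-2}$, and so
\begin{align}\label{kernel1}
t^{-d}\int_{|x-y|<2t}\|\partial^\alpha w_t(x)\|\,dx\leq Ct^{k-|\alpha|}\MM f(y)\qquad(|\alpha|<k).
\end{align}
The kernels of $\vartheta(\xi)$, $\xi_j\vartheta(\xi)M(\xi)$ and $\xi^\alpha(\vartheta(\xi/2)-\vartheta(\xi))A(\xi)^+$ are bounded by $C(1+|x|)^{-d-1}$. Hence, for $|x-y|\leq4t$ and $|\alpha|\leq k$,
\begin{align}\label{kernel2}
\|P_tf(x)\|+t\|\nabla P_tBu(x)\|+t^{|\alpha|-k}\|\partial^\alpha(w_t-w_{t/2})(x)\|\leq C\MM f(y).
\end{align}

(a) We first prove that $|\{\|Bu\|>\lambda\}|\leq C\|f\|_1/\lambda$. By homogeneity and dilation it suffices to show that $|\{\|Bu\|>C\}|\leq C$ if $\|f\|_1\leq1$. The set $O:=\{\MM f>1\}$ is open and bounded, and $|O|\leq C$. Let $\rho:=\dist(\cdot,\R^d\setminus O)$. For $t\in2^{\Z}$ choose a smooth function $\chi_t$ with $|\partial^\alpha\chi_t|\leq C_\alpha t^{-|\alpha|}$ which vanishes where $\rho\leq t$ and equals $1$ where $\rho\geq2t$. Take $t_0\in2^\Z$ so small that $\|f-P_{t_0}f\|_\infty\leq1$, and put
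\begin{align*}
\tilde u:=u-\sum_{t\in2^\Z,\ t>t_0}\chi_t(w_t-w_{t/2}).
\end{align*}
The sum is finite, $\tilde u\in\Cci(\R^d,X^l)$, and $\tilde u=u$ near $\R^d\setminus O$.

Given $x$, let $r\in2^\Z$ be minimal with $r\geq t_0$ and $4r\geq\rho(x)$. Near $x$ we have $\chi_t=1$ for $t_0<t\leq r$ and $\chi_t=0$ for $t\geq8r$. Thus, at the point $x$,
\begin{align*}
A\tilde u=f-P_{t_0}f+P_rf-\sum_{t\in\{2r,4r\}}A\big(\chi_t(w_t-w_{t/2})\big).
\end{align*}
Using \eqref{kernel2} with a point $y\notin O$ closest to $x$, we get $\|A\tilde u\|_\infty\leq C$. Consequently $\|A\tilde u\|_1\leq1+C|O|\leq C$. Now apply \eqref{weak} to a multiple of $\tilde u$ and recall that $Bu=B\tilde u$ outside $O$.

(b) Let $U$ be the ball with centre $y$ and radius $t$. Let $\chi$ be a standard cutoff function which equals $1$ on $U$ and is supported in the doubled ball. By \eqref{kernel1} and \eqref{kernel2}, $\|A(\chi w_t)\|_1\leq C|U|\MM f(y)$. On $U$ we have $Bu=B(\chi w_t)+P_tBu$. So (a), Kolmogorov's inequality and \eqref{kernel2} give
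\begin{align*}
\frac1{|U|}\int_U\|Bu(x)-P_tBu(y)\|^{1/2}\,dx\leq C(\MM f(y))^{1/2}.
\end{align*}
The sharp maximal function of $\|Bu\|^{1/2}$ is therefore at most $C(\MM f)^{1/2}$. The Fefferman--Stein inequality in $L^{2p}$ \cite[Chapter IV]{Stein} and the maximal theorem yield \eqref{estimate}.
\end{proof}

\section{Singular Integrals and Measures on a Tree}\label{tree}

The goal of this section is the approximation result on which the construction of $\XX$ rests, Proposition \ref{approximation}. We begin with two facts about scalar singular integrals. Let $\mathcal S$ be the set of real, even, smooth functions on $S^{d-1}$, extended homogeneously of degree zero. For $\varphi:\R^d\to\R^m$ we use the BMO seminorm
\begin{align*}
\|\varphi\|_*:=\sup_{U\text{ ball}}\frac1{|U|^2}\int_U\int_U|\varphi(x)-\varphi(y)|\,dx\,dy.
\end{align*}
Composition with a Lipschitz map increases it by at most the Lipschitz constant.

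\begin{theorem}[{\cite[Chapter IV]{Stein}, \cite{CRW}}]\label{classical}
For $s\in\mathcal S$ there is a constant $C_s>0$ such that
\begin{compactenum}[(a)]
\item $\|s(D)g\|_*\leq C_s\|g\|_\infty$ for all $g\in(L^2\cap L^\infty)(\R^d,\R^m)$,
\item $\|b\,s(D)g-s(D)(bg)\|_2\leq C_s\|b\|_*\|g\|_2$ for all $b\in L^\infty(\R^d)$, $g\in L^2(\R^d)$.
\end{compactenum}
\end{theorem}

Let $\BB$ be the closed unit ball of $\R^m$. An \emph{elementary symbol} is a finite sum $c(a,\xi)=\sum_j\theta_j(a)s_j(\xi)$, where $s_j\in\mathcal S$ and the $\theta_j$ are continuous matrix-valued functions on $\BB$. For measurable $\varphi:\R^d\to\BB$ define an operator on $L^2$ by
\begin{align*}
\Op_\varphi(c)g:=\sum_j\theta_j(\varphi)\,s_j(D)g.
\end{align*}
By bilinearity it does not depend on the representation of $c$. The next lemma is a standard way of freezing coefficients; compare \cite{CFL,Tartar}.

\begin{lemma}\label{calculus}
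Let $c,c'$ be elementary symbols whose product is defined and let $\eps>0$. There is $\delta>0$ such that for all $\varphi:\R^d\to\BB$ with $\|\varphi\|_*\leq\delta$,
\begin{align*}
\|\Op_\varphi(c)\|\leq\sup|c|+\eps,\qquad\|\Op_\varphi(c)\Op_\varphi(c')-\Op_\varphi(cc')\|\leq\eps.
\end{align*}
\end{lemma}

\begin{proof}
Let $(\varphi_i)$ be any sequence of such functions with $\|\varphi_i\|_*\to0$. Consider the $C^*$-algebra of bounded sequences of operators on complex $L^2(\R^d)$, modulo the sequences tending to zero in norm. The maps $\theta\mapsto(\theta(\varphi_i))_i$ and $s\mapsto(s(D))_i$ are unital $*$-homomorphisms from $C(\BB)$ and $C(S^{d-1})/\{\pm\}$, the even continuous functions on the sphere, into this algebra. Their ranges commute, by Theorem \ref{classical} (b) and the density of smooth functions. By Gelfand theory they combine to a $*$-homomorphism on the continuous functions on $\BB\times S^{d-1}$ which are even in the second variable. Applied entrywise to matrices, it is multiplicative and contractive, and it maps $c$ to the class of $(\Op_{\varphi_i}(c))_i$. Since the norm of a class is the upper limit of the norms, both assertions follow.
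\end{proof}

Let $\TT_n$ be the tree of all words in the letters $0,1$ of length $0,\ldots,n-1$. We write $\nu\preceq\nu'$ if $\nu$ is an initial part of $\nu'$. A \emph{level} is the set of words of a given length. Every family $z=(z_\nu)\in(\R^q)^{\TT_n}$ has a unique representation
\begin{align*}
z_\nu=\sum_{\nu'\succeq\nu}\mu_z(\nu')
\end{align*}
by a vector measure $\mu_z$ on $\TT_n$. We put
\begin{align*}
|z|_1:=\sum_\nu|\mu_z(\nu)|,\qquad|z|_H:=\Big(\frac1n\sum_\nu|z_\nu|^2\Big)^{1/2}.
\end{align*}
The sum of $|z_\nu|$ over any set of pairwise incomparable words, for example a level, is at most $|z|_1$. In particular $|z|_H\leq|z|_1$. Let $\HH$ denote the Hilbert space of functions $F:\R^d\to(\R^q)^{\TT_n}$ with $\|F\|_\HH^2:=\int|F|_H^2<\infty$. Multipliers act on each $F_\nu$ separately. We call $F$ \emph{normalized} if
\begin{align*}
|F|_1\leq1\text{ almost everywhere}\qquad\text{and}\qquad\int|F|_1\leq1.
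\end{align*}
Then $\|F\|_\HH\leq1$.

Suppose that $n=Nh$ with $N,h\in\N$. For $0\leq i<N$, the $i$-th \emph{block} consists of the words whose length lies in $[ih,(i+1)h)$. Let $T_i$ be the set of words of length $ih$, and let $T_N:=\emptyset$. For $\nu$ in the $i$-th block, let $\sigma(\nu)$ be its ancestor in $T_i$. If $\Theta_\sigma$ are matrices of norm at most $1$, then
\begin{align}\label{multiplication}
|(\Theta_{\sigma(\nu)}z_\nu)_\nu|_1\leq2N|z|_1.
\end{align}
Indeed, it suffices to check this when $\mu_z$ is a point mass $a$. The family on the left is then a sum of at most $N$ families, each constant on a segment of a branch and zero elsewhere, and each of these has $|\cdot|_1$-norm at most $2|a|$.

The following lemma is the central step. The choice of the directions is an energy increment argument, as in regularity lemmas. It is essential that the error does not depend on $\delta$.

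\begin{lemma}\label{directions}
Let $N\geq4$ divide $n$, let $\delta>0$, and let $F:\R^d\to(\R^m)^{\TT_n}$ be normalized. There are functions $\varphi_\nu:\R^d\to\BB$ with $\varphi_\nu=\varphi_{\sigma(\nu)}$ and $\|\varphi_\nu\|_*\leq\delta$ such that
\begin{align*}
F^\perp_\nu:=(I-\varphi_\nu\varphi_\nu^T)F_\nu
\end{align*}
has the following property. For every $s\in\mathcal S$ with $|s|\leq1$ there is $Y\in\HH$ with
\begin{align*}
\int|Y|_1\leq\frac{2N3^NC_s}{\delta},\qquad\|s(D)F^\perp-Y\|_\HH\leq5N^{-1/4}.
\end{align*}
\end{lemma}

\begin{proof}
For $\nu$ in the $i$-th block write
\begin{align}\label{splitting}
F_\nu=E_\nu+\sum_{\tau\in T_{i+1},\ \tau\succeq\nu}F_\tau,
\end{align}
so that $E_\nu$ is the sum of the masses $\mu_F(\nu')$ with $\nu'\succeq\nu$ in the same block. Let $m_i(x)$ be the total variation of $\mu_{F(x)}$ on this block. On each of its levels, $\sum|E_\nu|\leq m_i$. Since $\sum_im_i=|F|_1$, we get
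\begin{align}\label{Ebounds}
\sum_{i<N}\sum_{\sigma\in T_i}\|E_\sigma\|_1\leq1,\qquad\|E\|_\HH^2\leq\frac1N\int\sum_im_i^2\leq\frac1N.
\end{align}

(a) \emph{Choice of the directions.} For $0\leq i\leq N$ let $\delta_i:=3^{i-N}\delta$ and define a seminorm on $L^1(\R^d,\R^m)$ by
\begin{align*}
q_i(g):=\sup\Big\{\int g\cdot\varphi\ :\ \varphi:\R^d\to\BB,\ \|\varphi\|_*\leq\delta_i\Big\}\leq\|g\|_1.
\end{align*}
For $\sigma\in T_i$ choose a competitor $\varphi_\sigma$ for $q_i(F_\sigma)$ so close to optimal that
\begin{align*}
\sum_{i<N}\sum_{\sigma\in T_i}\Big(q_i(F_\sigma)-\int F_\sigma\cdot\varphi_\sigma\Big)\leq1,
\end{align*}
and put $\varphi_\nu:=\varphi_{\sigma(\nu)}$. For $\tau\in T_{i+1}$ let $\tau^-$ be its ancestor in $T_i$. With $S_i:=\sum_{\sigma\in T_i}q_i(F_\sigma)$ we have $S_0\geq0=S_N$. Hence \eqref{splitting} and \eqref{Ebounds} give
\begin{align}\label{telescope}
\sum_{i<N}\sum_{\tau\in T_{i+1}}\Big(q_{i+1}(F_\tau)-\int F_\tau\cdot\varphi_{\tau^-}\Big)\leq\sum_{i<N}(S_{i+1}-S_i)+2\leq2.
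\end{align}

(b) \emph{The transversal parts are small for $q_0$.} Let $\tau\in T_{i+1}$, $\varphi:=\varphi_{\tau^-}$ and $g_\tau:=(I-\varphi\varphi^T)F_\tau$. Note that $|g_\tau|\leq|F_\tau|$. Let $\psi$ be a competitor for $q_0$, and put
\begin{align*}
t:=N^{-1/2}\leq\tfrac12,\qquad\varphi':=\varphi+t(I-\varphi\varphi^T)\psi.
\end{align*}
Then
\begin{align*}
|\varphi'|^2&\leq|\varphi|^2+2t(1-|\varphi|^2)+t^2\leq1+t^2,\\
\|\varphi'\|_*&\leq(1+2t)\delta_i+t\delta_0\leq\delta_{i+1}.
\end{align*}
Thus $\varphi'/(1+t^2)$ is a competitor for $q_{i+1}$. Taking the supremum over $\psi$, we obtain
\begin{align*}
\int F_\tau\cdot\varphi+t\,q_0(g_\tau)\leq q_{i+1}(F_\tau)+t^2\|F_\tau\|_1.
\end{align*}
From now on $\sum_\tau$ runs over $T_1\cup\dots\cup T_{N-1}$. Since $\sum_\tau\|F_\tau\|_1\leq N$, \eqref{telescope} implies
\begin{align}\label{small}
\frac1N\sum_\tau q_0(g_\tau)\leq\frac2{Nt}+t=3N^{-1/2}.
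\end{align}

(c) \emph{Duality.} For $\tau\in T_{i+1}$ let $I_\tau$ be the segment formed by the $h$ ancestors of $\tau$ in the $i$-th block, and put $G:=\sum_\tau g_\tau1_{I_\tau}$. Then $|G|_H\leq|F|_1$, so $\|G\|_\HH\leq1$. By \eqref{splitting} we have $F^\perp_\nu-G_\nu=(I-\varphi_\nu\varphi_\nu^T)E_\nu$, and hence
\begin{align*}
\|s(D)(F^\perp-G)\|_\HH\leq N^{-1/2}<N^{-1/4}.
\end{align*}
Let $R:=2NC_s/\delta_0$ and let $\mathcal Y$ be the convex set of all $Y\in\HH$ with $\int|Y|_1\leq R$. It remains to show that $\dist(s(D)G,\mathcal Y)\leq4N^{-1/4}$. By the Hahn--Banach theorem this amounts to
\begin{align}\label{dual}
\langle s(D)G,W\rangle_\HH-\sup_{Y\in\mathcal Y}\langle Y,W\rangle_\HH\leq4N^{-1/4}\qquad(\|W\|_\HH\leq1).
\end{align}

Let $\overline W_\tau:=h^{-1}\sum_{\nu\in I_\tau}W_\nu$. For $Y=g1_{I_\tau}$ we have $|Y|_1\leq2|g|$ and $\langle Y,W\rangle_\HH=N^{-1}\int g\cdot\overline W_\tau$. So the supremum in \eqref{dual} is at least $\frac R{2N}\max_\tau\|\overline W_\tau\|_\infty$. If this number exceeds $1$, the left side of \eqref{dual} is negative. Otherwise Theorem \ref{classical} (a) shows that $V_\tau:=s(D)\overline W_\tau$ satisfies $\|V_\tau\|_*\leq\delta_0$ for every $\tau$.

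Let $\lambda:=N^{1/4}$ and let $\Pi$ be the nearest point projection of $\R^m$ onto $\lambda\BB$. Then $\lambda^{-1}\Pi V_\tau$ is a competitor for $q_0$, and $|V_\tau-\Pi V_\tau|\leq|V_\tau|^2/\lambda$. Since $s(D)$ is self-adjoint,
\begin{align*}
\langle s(D)G,W\rangle_\HH=\frac1N\sum_\tau\int g_\tau\cdot V_\tau\leq\frac\lambda N\sum_\tau q_0(g_\tau)+\frac1{\lambda N}\sum_\tau\int|F_\tau||V_\tau|^2.
\end{align*}
The first term is at most $3N^{-1/4}$ by \eqref{small}. For the second we use
\begin{align*}
|V_\tau|^2\leq\frac1h\sum_{\nu\in I_\tau}|s(D)W_\nu|^2,\qquad\sum_{\tau:\ \nu\in I_\tau}|F_\tau|\leq|F|_1\leq1.
\end{align*}
It is therefore at most $\lambda^{-1}\|s(D)W\|_\HH^2\leq N^{-1/4}$. This proves \eqref{dual}.
\end{proof}

We now bring in the Lipschitz condition. For an integer $L\geq1$ let $\mathcal P(L)$ be the set of admissible pairs for which \eqref{lipschitz} holds with constant $L$, the dimensions $d,m,m'$ are at most $L$, and $M$ and $Q$ are $L$-Lipschitz on $S^{d-1}$. Every admissible Lipschitz pair belongs to some $\mathcal P(L)$. Taking $w=0$ in \eqref{lipschitz} shows that $|M|\leq L$ for such a pair.

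\begin{proposition}\label{approximation}
For all $L$ and $\eps>0$ there are $N(L,\eps)\in\N$ and $R(L,\eps)<\infty$ with the following property. Let $(A,B)\in\mathcal P(L)$, let $n$ be a multiple of $N(L,\eps)$, and let $F:\R^d\to(\R^m)^{\TT_n}$ be normalized. Then there is $Y\in\HH$ with
\begin{align*}
\int|Y|_1\leq R(L,\eps),\qquad\|M(D)F-Y\|_\HH\leq(L+2)\|Q(D)F\|_\HH+\eps.
\end{align*}
\end{proposition}

\begin{proof}
We first fix the pair. By \eqref{lipschitz} and Kirszbraun's theorem there is an $L$-Lipschitz map $\ell:\R^m\to\R^{m'}$ with $\ell(A(\xi)v)=B(\xi)v$ for all $\xi$ and $v$. Then $M(\xi)a=\ell(a-Q(\xi)a)$, and so
\begin{align*}
|M(\xi)a-\ell(a)|\leq L|Q(\xi)a|.
\end{align*}
For $\kappa>0$ consider the continuous function
\begin{align*}
c_0(a,\xi):=\frac{(M(\xi)a-\ell(a))(Q(\xi)a)^T}{|Q(\xi)a|^2+\kappa^2}
\end{align*}
on $\BB\times S^{d-1}$. It is even in $\xi$ and satisfies $|c_0|\leq L$ and $|Ma-\ell(a)-c_0Qa|\leq L\kappa/2$. Taking $\kappa$ small and using the Stone--Weierstrass theorem, we find an elementary symbol $c$ such that
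\begin{align*}
|c|\leq L+1,\qquad|r|\leq\eps,\quad\text{where }r:=Ma-\ell(a)-cQa.
\end{align*}
All terms in the identity
\begin{align*}
M=\ell(a)a^T+(M-cQ)(I-aa^T)+cQ+ra^T
\end{align*}
are elementary symbols. Write $M-cQ=\sum_j\theta_j(a)s_j(\xi)$ with $|s_j|\leq1$, and note that $\Op_\varphi(cQ)=\Op_\varphi(c)Q(D)$. By Lemma \ref{calculus} there is $\delta>0$ such that
\begin{multline}\label{frozen}
\Big\|M(D)g-\ell(\varphi)\varphi^Tg-\sum_j\theta_j(\varphi)s_j(D)\big((I-\varphi\varphi^T)g\big)\Big\|_2\\
\leq(L+2)\|Q(D)g\|_2+3\eps\|g\|_2
\end{multline}
for all $g\in L^2(\R^d,\R^m)$ and all $\varphi:\R^d\to\BB$ with $\|\varphi\|_*\leq\delta$.

Choose $N\geq4$ with $5N^{-1/4}\sum_j\sup|\theta_j|\leq\eps$, and let $n$ be a multiple of $N$. Lemma \ref{directions} provides directions $\varphi_\nu$ and approximations $Y^j$ of $s_j(D)F^\perp$. Put
\begin{align*}
Y_\nu:=\ell(\varphi_\nu)\varphi_\nu^TF_\nu+\sum_j\theta_j(\varphi_\nu)Y^j_\nu.
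\end{align*}
By \eqref{multiplication}, $\int|Y|_1$ is bounded independently of $n$ and $F$. Applying \eqref{frozen} to $g=F_\nu$ and $\varphi=\varphi_\nu$ for each $\nu$, we obtain
\begin{align*}
\|M(D)F-Y\|_\HH\leq(L+2)\|Q(D)F\|_\HH+4\eps.
\end{align*}

Finally we make the constants uniform. If $M$ and $Q$ are changed by at most $\eps$ in the supremum norm, the last inequality remains true with the same $Y$ and with $(L+7)\eps$ in place of $4\eps$. By the Arzel\`a--Ascoli theorem, the set of all $(M,Q)$ arising from $\mathcal P(L)$ contains a finite $\eps$-net. Take the product of the corresponding numbers $N$ and the maximum of the bounds for $\int|Y|_1$. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{A Space without UMD -- The Lipschitz Case}\label{space}

We now construct $\XX$. Trees and interpolation have been used to produce spaces without UMD since \cite{Bourgain}; see also \cite[Chapter 12]{Pisier}. Renormings of a Hilbert space over a tree by a square sum over many scales, tested on the branch martingale, occur in the recent work \cite{SteinUMD} on Stein's inequality. Here the scales are so far apart that the loss in Proposition \ref{approximation} is absorbed by passing from one scale to the next.

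Put $R_0:=1$ and define recursively
\begin{align*}
\eps_j:=\frac{2^{-j}}{R_j},\qquad R_{j+1}:=2^{j+1}R_j\max\{1,R(1,\eps_j),\ldots,R(j,\eps_j)\}.
\end{align*}
For each $J\geq1$ fix an integer $n\geq R_J$ which is a multiple of all $N(L,\eps_j)$ with $1\leq L\leq j<J$. For $z\in(\R^q)^{\TT_n}$ let
\begin{align*}
K_j(z):=\inf_{z=z'+z''}\Big(\frac{|z'|_1}{R_j}+|z''|_H\Big),\qquad\|z\|_J:=\Big(\sum_{j=0}^JK_j(z)^2\Big)^{1/2}.
\end{align*}
Note that $K_j\leq K_0=|\cdot|_H$. Let $X_J$ be $\R^{\TT_n}$ with the norm $\|\cdot\|_J$, and let
\begin{align*}
\XX:=\Big(\bigoplus_{J\geq1}X_J\Big)_{\ell^2}.
\end{align*}
For general $q$, the norm $\|\cdot\|_J$ is equivalent to that of $X_J^q$, with constants depending only on $q$.

\begin{proposition}\label{notUMD}
The space $\XX$ does not have the UMD property.
\end{proposition}

\begin{proof}
Let $\omega$ be a uniformly distributed word of length $n-1$, and let $f(\omega)\in X_J$ be the indicator function of $\{\nu:\nu\preceq\omega\}$. Then $|f(\omega)|_1=1$, so $\|f(\omega)\|_J\leq(\sum R_j^{-2})^{1/2}\leq2$. Let $f_j$ be the conditional expectation of $f$ given the first $j$ letters. Put $d_j:=f_j-f_{j-1}$ and $g:=\sum_{j=1}^{n-1}(-1)^jd_j$. We have $\|\sum d_j\|_J\leq4$ everywhere.

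Fix $\omega$. For $1\leq i<n$ let $\nu_i$ be the word of length $i$ which agrees with $\omega$ in the first $i-1$ letters and differs from it in the $i$-th. The coordinate $\nu_i$ of $f_j(\omega)$ is $2^{j-i}$ for $j<i$ and $0$ for $j\geq i$. Therefore
\begin{align*}
(-1)^{i+1}g(\omega)_{\nu_i}=\tfrac12+\big(\tfrac14-\tfrac18+\cdots\big)\geq\tfrac12,
\end{align*}
where the bracket has $i-1$ terms. Consider the functional
\begin{align*}
y(z):=\frac1n\sum_{i=1}^{n-1}(-1)^{i+1}z_{\nu_i}.
\end{align*}
It satisfies $|y(z)|\leq|z|_H$. Since the $\nu_i$ are pairwise incomparable, it also satisfies $|y(z)|\leq|z|_1/n$. As $n\geq R_J$, it follows that
\begin{align*}
K_j(g(\omega))\geq y(g(\omega))\geq\frac{n-1}{2n}\geq\frac14\qquad(0\leq j\leq J).
\end{align*}
The UMD constant of $X_J$ is thus at least $\sqrt{J+1}/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $(A,B)\in\mathcal P(L)$. We verify \eqref{weak} for $X_J$ with a constant independent of $J$. Let $u\in\Cci(\R^d,X_J^l)$ be such that $f:=Au$ satisfies $\|f\|_J\leq1$ everywhere and $\int\|f\|_J\leq1$. Then
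\begin{align}\label{squaresum}
\sum_{j=0}^J\|K_j(f)\|_2^2\leq1.
\end{align}

Fix $j$ with $L\leq j<J$. Choose a measurable decomposition $f=f'+f''$ such that, pointwise,
\begin{align*}
|f'|_1/R_j+|f''|_H\leq2K_j(f).
\end{align*}
Then $F:=f'/(2R_j)$ is normalized. Let $Y$ be given by Proposition \ref{approximation} with $\eps=\eps_j$, and put $Z_j:=Bu-2R_jY$. By \eqref{MQ} we have
\begin{align*}
Z_j=2R_j(M(D)F-Y)+M(D)f'',\qquad2R_jQ(D)F=-Q(D)f''.
\end{align*}
Plancherel's theorem gives
\begin{align*}
\|Z_j\|_\HH\leq(2L+2)\|f''\|_\HH+2R_j\eps_j\leq(4L+4)\|K_j(f)\|_2+2^{1-j}.
\end{align*}
Moreover, by the choice of $R_{j+1}$,
\begin{align*}
K_{j+1}(Bu)\leq y_j+|Z_j|_H,\qquad y_j:=\frac{2R_j|Y|_1}{R_{j+1}},\qquad\|y_j\|_1\leq2^{-j}.
\end{align*}

For the indices $j\leq L$ we simply use $K_j(Bu)\leq|Bu|_H$ and $\|Bu\|_\HH\leq L\|f\|_\HH\leq L$. Altogether,
\begin{align*}
\|Bu\|_J\leq\sum_{L\leq j<J}y_j+\Big((L+1)|Bu|_H^2+\sum_{L\leq j<J}|Z_j|_H^2\Big)^{1/2}.
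\end{align*}
The first term has $L^1$ norm at most $1$. By \eqref{squaresum}, the $L^2$ norm of the second is bounded in terms of $L$. Chebyshev's inequality yields \eqref{weak}.

By Proposition \ref{extrapolation}, \eqref{estimate} holds for $p=2$ in all $X_J$ with one constant. Summing the squares over $J$ shows that it holds in $\XX$ for $p=2$, and hence for all $1<p<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hessian}]
Let $B=\nabla^2$ and $A=\nabla^2-\frac1dI\Delta$. The differences $B(\xi)v-B(\eta)w=v\xi\xi^T-w\eta\eta^T$ have rank at most two. The matrices of rank at most two form a closed cone, which contains no non-zero multiple of $I$ when $d\geq3$. By compactness, the norm of such a matrix is bounded by a constant times the norm of its trace-free part. So $A$ is elliptic, the pair is Lipschitz, and Theorem \ref{main} (b) applies. The pair $(\Delta,\nabla^2)$ is not Lipschitz, as $\xi=e_1$, $\eta=e_2$, $v=w=1$ shows. The second assertion therefore follows from Theorem \ref{main} (a) and Proposition \ref{notUMD}.
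\end{proof}

The first pair in this proof is not linear, since $\sum_jA(e_j)=0$ and $\sum_jB(e_j)=I$. By part (c), $\XX$ is superreflexive. This completes the proof of Theorem \ref{main}.

\section{Examples and Elliptic Operators on Domains}\label{domains}

Condition \eqref{lipschitz} is easy to check in practice. We start with estimates between partial derivatives. Part (a) below includes cases such as $\partial_1^2\partial_2^2$, which the parity condition of \cite{CH} excludes. Part (b) shows that this condition cannot simply be omitted from their theorem.

\begin{corollary}
Let $1<p<\infty$.
\begin{compactenum}[(a)]
\item Let $|\beta|=k$ and suppose that $\beta$ has at least two non-zero entries. Then the estimate $\|\partial^\beta u\|_p\leq C\sum_j\|\partial_j^ku\|_p$ holds on $\Cci(\R^d,X)$ if and only if $X$ has the UMD property.
\item For $u\in\Cci(\R^2,\XX)$ we have
\begin{align*}
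\|\partial_1^2\partial_2^2u\|_p\leq C\big(\|\partial_1^4u\|_p+\|\partial_1^3\partial_2u\|_p+\|\partial_1\partial_2^3u\|_p+\|\partial_2^4u\|_p\big).
\end{align*}
\end{compactenum}
\end{corollary}

\begin{proof}
In both cases $A$ is elliptic. For (a) assume that $0<\beta_1<k$, and take $v=w=1$, $\xi=(1,t,\ldots,t)$ and $\eta=e_1$. Then \eqref{lipschitz} would give $t^{k-\beta_1}\leq L\sqrt{d-1}\,t^k$, which fails for small $t>0$.

For (b) put $z_i:=v\xi_1^{4-i}\xi_2^i-w\eta_1^{4-i}\eta_2^i$. The matrix $(z_{i+j})_{i,j=0}^2$ has rank at most two, so $(z_0,\ldots,z_4)$ lies in the closed cone on which its determinant vanishes. If $z_0=z_1=z_3=z_4=0$, the determinant is $-z_2^3$. By compactness, $|z_2|\leq L|(z_0,z_1,z_3,z_4)|$ on this cone.
\end{proof}

For first order systems the criterion is a rank condition.

\begin{corollary}
Let $Z$ be a subspace of $\R^{l\times d}$ containing no matrix of rank one, and let $P$ be the orthogonal projection onto $Z^\perp$. If $Z$ contains a matrix of rank two, the estimate $\|\nabla u\|_p\leq C\|P\nabla u\|_p$ characterizes the UMD property. Otherwise it holds in $\XX$.
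\end{corollary}

\begin{proof}
The operator $P\nabla$ is elliptic. The differences $v\xi^T-w\eta^T$ fill the closed cone of matrices of rank at most two. So \eqref{lipschitz} holds if and only if this cone meets $Z$ only in $0$.
\end{proof}

Thus Korn's inequality, where $Z$ consists of the skew-symmetric matrices, characterizes UMD in all dimensions $d\geq2$. The estimate of $\nabla u$ by its trace-free part does so only for $d=2$.

Finally, let $\Omega\subset\R^d$ be open and non-empty and consider
\begin{align*}
\mathcal A:=\sum_{|\alpha|\leq k}A_\alpha(x)\partial^\alpha,\qquad A_\alpha\in L^\infty_{\textnormal{loc}}(\Omega,\R^{m\times l}).
\end{align*}
Assume that the coefficients of order $k$ are continuous and that the principal part $A_x$, frozen at $x$, is elliptic for every $x\in\Omega$. We say that $\mathcal A$ satisfies the \emph{interior estimate} in $X$ if for every compact $K\subset\Omega$ there is a constant $C$ with
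\begin{align*}
\|u\|_{W^{k,p}(\Omega,X^l)}\leq C\big(\|\mathcal Au\|_{L^p(\Omega,X^m)}+\|u\|_{L^p(\Omega,X^l)}\big)
\end{align*}
for all smooth $u$ supported in $K$.

\begin{theorem}\label{variable}
Let $1<p<\infty$. The following are equivalent:
\begin{compactenum}[(i)]
\item The spaces in which $\mathcal A$ satisfies the interior estimate are exactly the UMD spaces.
\item For some $x\in\Omega$ the pair $(A_x,\nabla^k)$ is not Lipschitz.
\end{compactenum}
Both hold if $d\geq2$ and $m=l$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to show that the interior estimate holds in $X$ if and only if \eqref{estimate} holds in $X$ for all pairs $(A_x,\nabla^k)$. For one direction, apply the interior estimate to $r^{k-d/p}u((\cdot-x)/r)$ and let $r\to0$.

Conversely, the estimate for $A_x$ and the continuity of the leading coefficients give
\begin{align*}
\|\nabla^ku\|_p\leq C(\|\mathcal Au\|_p+\|u\|_{W^{k-1,p}})
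\end{align*}
for all $u$ supported in a small ball around $x$. A partition of unity extends this to all $u$ supported in $K$. The last term is absorbed by means of $\|u\|_{W^{k-1,p}}\leq\eps\|u\|_{W^{k,p}}+C_\eps\|u\|_p$, which follows in every Banach space by comparing $u$ with a mollification.

If $d\geq2$ and $m=l$, take linearly independent $\xi,\eta$, any $v\neq0$, and $w:=A_x(\eta)^{-1}A_x(\xi)v$. The right side of \eqref{lipschitz} then vanishes, whereas $v\otimes\xi^{\otimes k}\neq w\otimes\eta^{\otimes k}$.
\end{proof}

In particular, the necessity of UMD shown in \cite{ABK} for the Laplacian holds for every determined elliptic system. For overdetermined systems it holds precisely under condition (ii).

\end{document}
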